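\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ovr}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\begin{document}
\title{Uniqueness on clusters of analytic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sequences of analytic disks, polynomial hulls, uniqueness property}
\subjclass[2020]{Primary 32E20; secondary 32U05, 46J10}

\begin{abstract}
A cluster of analytic disks, or a polynomial hull, may contain no analytic disk. Poletsky proved that on a minimal cluster the limits of holomorphic functions still have the uniqueness property: they cannot vanish on an open set without vanishing identically. We ask whether every non-trivial hull or cluster contains a cluster with this property.

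With no assumption of minimality, we show that it does if its three-dimensional Hausdorff measure is zero, or if it is not contained in the rational hull of its boundary. In general the answer is negative. We construct a non-trivial polynomial hull in $\C^2$, a limit of algebraic curves, such that uniqueness fails on every subset with more than one point. This hull shows that the condition on the Hausdorff measure is sharp, and it answers Poletsky's question whether midribs are always non-trivial.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a compact set $X\subset\C^n$ is a limit of analytic disks, and that $h$ is a uniform limit on $X$ of functions holomorphic near $X$. If $X$ is itself a disk and $h$ vanishes on an open part of it, then $h\equiv0$. How much of this \emph{uniqueness property} survives for a general $X$?

The disks themselves may be lost. Stolzenberg \cite{Stol} and Wermer \cite{W} constructed non-trivial polynomial hulls which are limits of curves and contain no analytic disk. Goldmann (see \cite[\S4]{P}) found that Wermer's hull has the uniqueness property all the same. Poletsky \cite{P} extended this to the clusters of the sequences of disks that he called leaves. He proved that uniqueness holds for every \emph{minimal} leaf, that is, a leaf with no proper non-trivial subleaves \cite[Corollary 4.6]{P}. Under a weaker minimality assumption he showed that zeros spread from any open set to a part of the cluster called the midrib \cite[Corollary 4.7]{P}, and he asked whether midribs are always non-trivial.

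Some assumption is needed. On the cluster of the disks $\zeta\mapsto(\zeta,\zeta^j)$ the function $z_2$ vanishes near the origin but not everywhere \cite[Example 4.2]{P}. This cluster contains disks, however. So the statement one would like to have is that \emph{every non-trivial hull contains a non-trivial cluster with the uniqueness property}.

Other weak forms of analyticity have been ruled out since then. Duval and Levenberg \cite{DL} constructed large hulls without disks. Dales and Feinstein \cite{DF} found a hull whose algebra has dense invertibles, and Cole, Ghosh and Izzo \cite{CGI} found one in $\C^3$ with no non-trivial Gleason parts and no non-zero bounded point derivations. In the positive direction, a part $\hat K\sm K$ of a hull which has locally finite two-dimensional measure is an analytic curve (see \cite[Corollary 1]{D}). We know of no earlier result that decides the statement above. Uniqueness does fail on all subsets for McKissick's normal algebra \cite{M}, but a normal algebra has no non-trivial Jensen measures and cannot come from a non-trivial hull.

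We first prove the statement whenever some level set of some local holomorphic function has a compact component (Theorem \ref{t:pos}). No minimality is assumed. This covers hulls and clusters which are not contained in the rational hull of their boundary, those of zero three-dimensional Hausdorff measure, and pluripolar ones in $\C^2$ (Corollary \ref{c:pos}).

Our main result is that the general statement is false. There is a compact set $K$ in the unit sphere of $\C^2$ with $0\in\hat K$ such that \emph{no subset of $\hat K$ with more than one point has the uniqueness property}, even for limits of polynomials (Theorem \ref{t:main} and Corollary \ref{c:no}). The midrib of every leaf in $\hat K$ centered at the origin is a single point (Corollary \ref{c:mid}). Moreover, $\hat K$ can be made null for the Hausdorff measure with any gauge $\varphi$ such that $\liminf_{r\to0}\varphi(r)/r^3=0$. So we determine exactly which Hausdorff measures force uniqueness by vanishing (Corollary \ref{c:sharp}). We do not know what happens for hulls of finite positive three-dimensional measure.

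Sections 1 and 2 contain the positive results. The hull is constructed in \S\S3--5.

\section{Leaves and the maximum principle}

We use the terminology of \cite{P}. Let $U$ be the unit disk. For an open set $E\subset U$, the harmonic measure $\omega(\cdot,E,U)$ is the least non-negative superharmonic function on $U$ which is at least $1$ on $E$. For a bounded holomorphic mapping $f:U\to\C^n$, let $\mu(\cdot,f)$ be the image of the normalized length on $\partial U$ under the boundary values of $f$.

A \emph{leaf} is a uniformly bounded sequence $L=\{f_j\}$ of such mappings for which the measures $\mu(\cdot,f_j)$ converge weakly. The support of the limit is denoted by $\supp L$, and $z_L=\lim f_j(0)$ is the \emph{center}. The leaf is \emph{non-trivial} if $\supp L\ne\{z_L\}$. The \emph{cluster} $\cl L$ is the set of points every neighbourhood of which meets $f_j(U)$ for infinitely many $j$. Any neighbourhood of $\cl L$ contains $f_j(U)$ for large $j$.

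A point is \emph{essential} if it has no neighbourhood $V$ with $\omega(0,f_j^{-1}(V),U)\to0$. The essential points form a compact set $\ess L\subset\cl L$ which contains $z_L$ and $\supp L$. The leaf is \emph{perfect} if $\ess L=\cl L$.

For a compact set $Y$, let $\PP(Y)$ and $\HH(Y)$ be the uniform closures on $Y$ of the polynomials and of the functions holomorphic near $Y$. Such an algebra is \emph{analytic} if $0$ is its only element which vanishes on a non-empty relatively open subset of $Y$. We call a leaf $L$ \emph{analytic} if it is perfect, $z_L\notin\supp L$, and $\HH(\cl L)$ is analytic.

Let us say that a compact set $Y$ is \emph{spanned over} a closed set $\Gamma$ if every function $u$ which is plurisubharmonic (psh) near $Y$ and negative on $Y\cap\Gamma$ is negative on $Y$. By regularizing and adding constants, we see that it is enough to consider continuous $u$ and to prove that $u\le0$ on $Y$. This is a form of the local maximum property studied by S\l odkowski \cite{Sl}.

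\begin{lemma}\label{l:span}
The polynomial hull $\hat K$ of a compact set $K$ is spanned over $K$. For every leaf $L$, the set $\ess L$ is spanned over $\supp L$.
\end{lemma}

\begin{proof}
The set $\hat K$ has a basis of pseudoconvex Runge neighbourhoods. In each of them the psh hull of $K$ equals its holomorphic hull \cite[Theorem 4.3.4]{H}, which is $\hat K$. This proves the first claim.

Let $u$ be continuous and psh near the closure of a bounded open set $D\supset\ess L$, and negative on $\supp L$. Take $C>0$ with $u\le C$ on $D$, and a continuous function $\chi\ge0$ on $\C^n$ equal to $\max(u,0)$ on $\ovr D$. The Poisson integrals $H_j$ of the boundary values of $\chi\circ f_j$ satisfy $H_j(0)\to0$. The compact set $\cl L\sm D$ contains no essential points. Since harmonic measure is subadditive, this set has an open neighbourhood $N$ such that the functions $v_j=\omega(\cdot,f_j^{-1}(N),U)$ satisfy $v_j(0)\to0$.

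For large $j$ we have $f_j(U)\subset D\cup N$. Then the function equal to $\max(u\circ f_j-Cv_j,0)$ on $f_j^{-1}(D)$ and to $0$ on $f_j^{-1}(N)$ is well defined and subharmonic on $U$. It is at most $\chi\circ f_j$, hence at most $H_j$. If $u>c>0$ on an open set $V\subset D$, it follows that
\[
c\,\omega(0,f_j^{-1}(V),U)\le H_j(0)+Cv_j(0)\to0 .
\]
So $V$ does not meet $\ess L$, and $u\le0$ on $\ess L$.
\end{proof}

The proof of part (3) below uses the device familiar from Rad\'o's theorem; compare \cite{G}.

\begin{lemma}\label{l:ops}
Let $Y$ be spanned over $\Gamma$.
\begin{enumerate}
\item If $D$ is open, and $u$ is psh near $Y\cap\ovr D$ and negative on $Y\cap\partial D$ and on $Y\cap\Gamma\cap\ovr D$, then $u<0$ on $Y\cap\ovr D$.
\item The closure of $Y\sm\Gamma$ is spanned over $\Gamma$.
\item If $h\in\HH(Y)$, then the closure of $\{z\in Y:h(z)\ne0\}$ is spanned over $\Gamma$.
\item The intersection of a totally ordered family of compact sets spanned over $\Gamma$ is spanned over $\Gamma$.
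\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $c>0$ such that $u<-c$ on the two given compact sets. The function equal to $\max(u,-c)$ in $D$ and to $-c$ outside $D$ is psh near $Y$ and negative on $Y\cap\Gamma$. Hence it is negative on $Y$.

(2), (3) Let $Y'$ be the set in question, and let $u$ be continuous and psh near $Y'$ and negative on $Y'\cap\Gamma$. Take a bounded open set $D\supset Y'$ so small that $u$ is defined near $\ovr D$ and negative on $\ovr D\cap\Gamma$. In case (2) we have $Y\cap\partial D\subset\Gamma$, and (1) applies.

In case (3) we have $h=0$ on $Y\cap\partial D$, and we may assume that $|h|<1$. Let $h_k$ be holomorphic near $Y$ and converge to $h$ uniformly on $Y$. For fixed $\eps>0$ and large $k$, part (1) applies to $u+\eps\log|h_k|$. Letting $k\to\infty$ and then $\eps\to0$, we get $u\le0$ wherever $h\ne0$. By continuity $u\le0$ on $Y'$.

(4) Let $u$ be psh near the intersection and negative on its part in $\Gamma$. By compactness, $u$ has the same two properties for some member of the family.
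\end{proof}

\section{Analytic leaves}

By Lemma \ref{l:span}, the next theorem applies both to hulls and to leaves.

\begin{theorem}\label{t:pos}
Let $X\subset\C^n$ be spanned over $\Gamma$, and let $p$ be holomorphic on an open set $D$ disjoint from $\Gamma$. Suppose that $\{z\in X\cap D:p(z)=0\}$ has a compact connected component. Then there are $r>0$ and a compact set $Y\subset X\cap D$ such that:
\begin{enumerate}
\item $p(Y)$ is the disk $\{|\zeta|\le r\}$;
\item the algebra $\HH(Y)$ is analytic;
\item every $y\in Y$ with $|p(y)|<r$ is the center of an analytic leaf $M$ with $\cl M=Y$ and $\supp M\subset\{|p|=r\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A compact component of a locally compact Hausdorff space has a compact open neighbourhood. Hence there are an open set $D'\Subset D$ and $r>0$ such that $p$ has a zero in $X\cap D'$ and $|p|>r$ on $X\cap\partial D'$. Put
\[
Y_0=X\cap\ovr{D'}\cap\{|p|\le r\},\qquad \Gamma_0=Y_0\cap\{|p|=r\}.
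\]
Lemma \ref{l:ops}(1), applied to $D'\cap\{|p|<r\}$, shows that $Y_0$ is spanned over $\Gamma_0$.

Let $\mathcal F$ be the family of compact subsets of $Y_0$ which are spanned over $\Gamma_0$ and not contained in $\Gamma_0$. It contains $Y_0$. Every $Y'\in\mathcal F$ satisfies (1). Indeed, otherwise $p(Y')$ has a boundary point in the open disk. For $\zeta\notin p(Y')$ close to this point, the maximum of $-\log|p-\zeta|$ on $Y'$ is then greater than its maximum on $\Gamma_0$, which is impossible.

In particular, all members of $\mathcal F$ meet $\{p=0\}$. By Lemma \ref{l:ops}(4) and Zorn's lemma, $\mathcal F$ has a minimal element $Y$. By Lemma \ref{l:ops}(2), the set $Y\sm\Gamma_0$ is dense in $Y$. So if $h\in\HH(Y)$ is not zero, then $\{h\ne0\}$ is not contained in $\Gamma_0$. By Lemma \ref{l:ops}(3) its closure belongs to $\mathcal F$, and therefore equals $Y$. This proves (2).

For (3), let $D_j$ and $E_j$ be the open $1/j$-neighbourhoods of $Y$ and of $Y\cap\Gamma_0$. Let $u_j(z)$ be the infimum of $-\mu(E_j,f)$ over all mappings $f:\ovr U\to D_j$, holomorphic near $\ovr U$, with $f(0)=z$. By Poletsky's theorem \cite{P1}, this function is psh on $D_j$. It equals $-1$ on $E_j$, hence on $Y$. So there are disks $f_j$ in $D_j$ with $f_j(0)=y$ and $\mu(E_j,f_j)>1-1/j$.

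A subsequence of $\{f_j\}$ is a leaf $M$ with $z_M=y$, $\cl M\subset Y$ and $\supp M\subset\Gamma_0$. By Lemma \ref{l:span}, $\ess M\in\mathcal F$. Since $Y$ is minimal, $\ess M=\cl M=Y$.
\end{proof}

\begin{corollary}\label{c:pos}
Let $(X,\Gamma)$ be $(\hat K,K)$ for a compact set $K\subset\C^n$, or $(\ess L,\supp L)$ for a leaf $L$ in $\C^n$. Let $D$ be an open set which meets $X$ and does not meet $\Gamma$.
\begin{enumerate}
\item If $h(X)\ne h(\Gamma)$ for some $h\in\HH(X)$, in particular if $X$ is not contained in the rational hull of $\Gamma$, then $X\sm\Gamma$ contains the cluster of an analytic leaf.
\item If $X\cap D$ has zero three-dimensional Hausdorff measure, then $X\cap D$ contains the cluster of an analytic leaf.
\item The conclusion of (2) also holds if $n=2$ and $X\cap D$ is pluripolar.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $h(x)\notin h(\Gamma)$, and let $g$ be holomorphic near $X$ and close to $h$. The zeros of $p=g-g(x)$ on $X$ form a non-empty compact set disjoint from $\Gamma$, so Theorem \ref{t:pos} applies.

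(2) Take a ball $D_1\Subset D$ centered at a point $x\in X$, and let $A=X\cap\ovr{D_1}$. If all coordinate projections of $A$ had zero area, the Hartogs--Rosenthal theorem would give $\bar z_k\in\HH(A)$ for all $k$, and so $\HH(A)=C(A)$. Some function holomorphic near $A$ would then have modulus greater than $1$ at $x$ and less than $1$ on $X\cap\partial D_1$, contrary to Lemma \ref{l:ops}(1). So some projection $z_k(A)$ has positive area.

By Eilenberg's inequality \cite[2.10.25]{F}, for almost every $c\in\C$ the set $X\cap D\cap\{z_k=c\}$ has zero length, so that its components are points. Take such a $c\in z_k(A)$ and $p=z_k-c$.

(3) We may assume that $D$ is a ball centered at $x\in X$, and that $v=-\infty$ on $X\cap D$ for a psh function $v\not\equiv-\infty$ on $D$. Let $\{p=0\}$ be a complex line through $x$ and a point where $v$ is finite. It meets $X\cap D$ in a polar set, whose components are points.
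\end{proof}

\section{Concave sets}

From now on $B$ is the \emph{closed} unit ball of $\C^2$. Until the end of the proof of Theorem \ref{t:main}, sets such as $\{|q|>1\}$ are understood as subsets of $B$, and the words ``open'' and ``interior'' refer to the relative topology of $B$.

We shall construct a polynomially convex set $X\subset B$ with many polynomially convex subsets from which functions extend to $X$ with almost no increase of norm. The difference of a polynomial and such an extension of it will be a function which violates uniqueness. The extensions are obtained by cutting away the places where certain entire functions are large. The difficulty is to do this infinitely often and keep the origin in the hull of the part of $X$ on the sphere. For that we use the following sets.

An open set $W\subset B$ is \emph{concave} if $B\sm W$ is polynomially convex or empty. We need three standard facts.
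\begin{enumerate}
\item[(C1)] Unions of concave sets are concave. If $W$ is concave and $x\in W$, there is a non-constant polynomial $q$ with $q(x)>3$ and $|q|<1/2$ on $B\sm W$.
\item[(C2)] If $\rho$ is continuous and psh on $\C^2$, then $\{\rho>0\}$ is concave \cite[Theorem 4.3.4]{H}.
\item[(C3)] If $q$ is a polynomial and $\Sigma\subset\C$ is open, connected and unbounded, then $\{q\in\Sigma\}$ is concave. Indeed, $\{|\zeta|\le R\}\sm\Sigma$ has connected complement for every $R$.
\end{enumerate}

Intersections of concave sets need not be concave. The first lemma says that a concave set may be cut, provided that the cut is covered by another one.

\begin{lemma}\label{l:glue}
Let $V_0,\dots,V_s$ be concave, let $q_1,\dots,q_s$ be polynomials, and put
\begin{equation}\label{e:lam}
\Lambda_i=\{z\in V_i:\ |q_l(z)|\le1\text{ for all }l>i\},\qquad 0\le i\le s .
\end{equation}
Suppose that
\begin{equation}\label{e:star}
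\Lambda_i\cap\{|q_l|=1\}\subset V_l\qquad\text{for all }l>i .
\end{equation}
Then $\Omega=\Lambda_0\cup\dots\cup\Lambda_s$ is concave.
\end{lemma}

\begin{proof}
Let $z\in\Omega$, and let $i$ be the largest index with $z\in\Lambda_i$. If $|q_l(z)|=1$ for some $l>i$, then $z\in\Lambda_l$ by \eqref{e:star}, a contradiction. So $|q_l(z)|<1$ for all $l>i$. In particular, $\Omega$ is open.

Let $K=B\sm\Omega$, and suppose that $\hat K$ meets $\Omega$. Let $i$ be the largest index such that $\Lambda_i$ contains a point $x\in\hat K$. Take a polynomial $q$ as in (C1) for $x$ and $V_i$, and put
\[
A=\{z\in\hat K:\ |q(z)|\ge2,\ |q_l(z)|\le1\text{ for all }l>i\}.
\]
This compact set contains $x$ and lies in $\Lambda_i$, so it does not meet $K$. By the choice of $i$ and the first paragraph, $|q_l|<1$ on $A$ for $l>i$. Hence $|q|=2$ on the boundary of $A$ relative to $\hat K$. Rossi's local maximum principle \cite{R}, \cite[\S2.1]{St} states that, for a compact set $A\subset\hat K\sm K$, the maximum of $|q|$ over $A$ is attained on this boundary. But $q(x)>3$.
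\end{proof}

The second lemma supplies the sets which cover the cuts. The high power added in its proof plays the role of $\zeta^j$ in Poletsky's example $(\zeta,\zeta^j)$. The use of one product, with factors raised to different powers, to avoid several sets at once is in the spirit of \cite{Stol} and \cite{DL}.

\begin{lemma}\label{l:face}
Let $p$ and $q$ be polynomials and $\eps>0$. There are a polynomial $G$ and a concave set $V$ such that:
\begin{enumerate}
\item $|G-p|\le\eps$ and $\Re G\ge\Re p$ on $\{|q|\le1\}$;
\item $\{|q|=1,\ \Re p\ge0\}\subset V\subset\{|q|>1/2,\ \Re G>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\eps/4$, $M=\max_B|p|+4a$ and $\lambda=1/(2M)$. The entire function
\[
\psi(\zeta)=\frac{e^\zeta-1}{\zeta}=\int_0^1e^{t\zeta}\,dt
\]
satisfies $|\psi(\zeta)|\le1$ and $|\zeta\psi(\zeta)|\le2$ for $\Re\zeta\le0$. For a positive integer $d$ put
\[
G=p+3a+aq^d,\qquad F=q^d\,\psi(G)\,e^{\lambda d(G-a)},\qquad V=\{|F|>1\}.
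\]
The set $V$ is concave by (C2). On $\{|q|\le1\}$ we have $|G-p|\le4a$, $|G|\le M$ and $\Re G\ge\Re p+2a$. This gives (1). For (2) we estimate $F$ on three sets.

If $\Re G\le0$, then $a|q^d\psi(G)|=|G-p-3a|\,|\psi(G)|\le2+M$, so
\[
|F|\le(2+M)a^{-1}e^{-\lambda ad}.
\]
If $|q|\le1/2$, then $|G|\le M$, so
\[
|F|\le e^M(\sqrt e/2)^d .
\]
If $|q|=1$ and $\Re p\ge0$, then $|G|\le M$ and $\Re G\ge2a$, so
\[
|F|\ge(e^{2a}-1)M^{-1}e^{\lambda ad}.
\]
For large $d$ the first two bounds are less than $1$ and the third is greater than $1$.
\end{proof}

\section{Flags}

A \emph{flag} is a finite sequence of concave sets
\[
W_0\supset W_1\supset\dots\supset W_m=\emptyset,\qquad 0\in W_0\sm\ovr{W_1}.
\]
Its \emph{layers} are the sets $W_j\sm W_{j+1}$. A \emph{cover} of the flag is a sequence of open sets $N_j\supset W_j\sm W_{j+1}$, $0\le j<m$. In this section a flag and a cover are given, and we write $N^j=N_0\cup\dots\cup N_{j-1}$. A \emph{shrinking} is a flag $W_0',\dots,W_m'$ such that
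\[
W_j'\subset W_j\qquad\text{and}\qquad W_j'\sm W_{j+1}'\subset N_j .
\]
Thus the same sets $N_j$ cover the new flag. We shall construct four kinds of shrinkings, all from the following data.

By (C1) there is a non-constant polynomial $p_0$ such that
\[
0\in O_0:=\{\Re p_0>0\}\subset E_0:=\{\Re p_0\ge-1\}\subset W_0 .
\]
Suppose that a compact set $E_{j-1}\subset W_{j-1}$ has been chosen, $1\le j\le m$. Then $E_{j-1}\sm N_{j-1}$ is a compact subset of $W_j$. By (C1) there is a finite family $Q_j$ of non-constant polynomials such that
\[
E_{j-1}\sm N_{j-1}\subset O_j:=\bigcup_{q\in Q_j}\{|q|>1\}\subset E_j:=\bigcup_{q\in Q_j}\{|q|\ge1/2\}\subset W_j .
\]
We take $Q_m=\emptyset$. By construction,
\begin{equation}\label{e:EO}
E_j\sm O_{j+1}\subset N_j,\qquad 0\le j<m .
\end{equation}
The sets $T_j=B\sm(O_j\cup\dots\cup O_m)$, $1\le j\le m$, are polynomially convex and contain $0$.

List the members of $Q_1$, then those of $Q_2$, and so on, as $q_1,\dots,q_s$. Let $j(l)$ be the index of the family from which $q_l$ is taken, and let $j(0)=0$. Consider concave sets $V_l\subset E_{j(l)}$, $0\le l\le s$, with $0\in V_0$, and define $\Lambda_l$ by \eqref{e:lam}. Then $0\in\Lambda_0$, and by \eqref{e:EO}
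\begin{equation}\label{e:LN}
\Lambda_l\subset E_{j(l)}\cap T_{j(l)+1}\subset W_{j(l)}\cap N_{j(l)} .
\end{equation}
If \eqref{e:star} holds, then the sets
\begin{equation}\label{e:new}
W_j'=\bigcup_{j(l)\ge j}\Lambda_l
\end{equation}
are concave: apply Lemma \ref{l:glue} with $V_l$ replaced by $\emptyset$ when $j(l)<j$. By \eqref{e:LN} they form a shrinking, and $W_0'\sm W_j'\subset T_j$ for $j\ge1$.

\begin{lemma}\label{l:ext}
Let $1\le k\le m$, $\eps>0$, and let $p$ be a polynomial with $\Re p>0$ on $N^k$. There are a shrinking and a polynomial $G$ such that $\Re G>0$ on $W_0'$ and $|G-p|<\eps$ on $W_0'\sm W_k'$.
\end{lemma}

\begin{proof}
Let $l_0\ge0$ be the last index with $j(l_0)<k$. Put $V_0=O_0$ and $V_l=\{|q_l|>1/2\}$ for $1\le l\le l_0$, and put $G_l=p$ for $0\le l\le l_0$. For $l>l_0$ define $G_l$ and $V_l$ successively by applying Lemma \ref{l:face} to $G_{l-1}$, $q_l$ and $\eps/(s+1)$. Let $G=G_s$. Then $|G-p|<\eps$ on $T_k$.

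Let $z\in\Lambda_i$. Then $\Re G_i(z)>0$: for $i\le l_0$ this follows from \eqref{e:LN} and the hypothesis on $p$, and for $i>l_0$ from Lemma \ref{l:face}(2). Since $|q_l(z)|\le1$ for $l>i$, Lemma \ref{l:face}(1) gives
\[
\Re G_l(z)>0\qquad\text{for all }l\ge i .
\]
In particular $\Re G(z)>0$. Suppose in addition that $|q_l(z)|=1$ for some $l>i$. If $l\le l_0$, then clearly $z\in V_l$. If $l>l_0$, then $z\in V_l$ by Lemma \ref{l:face}(2), because $\Re G_{l-1}(z)>0$. So \eqref{e:star} holds, and \eqref{e:new} is the required shrinking.
\end{proof}

\begin{lemma}\label{l:conv}
There are a shrinking and polynomially convex compact sets $Z_j\subset N^j$ such that $W_0'\sm W_j'\subset\Int Z_j$ for $1\le j\le m$.
\end{lemma}

\begin{proof}
We repeat the preceding proof with $k=1$, $p=p_0$ and $\eps=1$. Now $l_0=0$. The hypothesis on $p$ was used only to get $\Re p>0$ on $\Lambda_0$, and here this is true because $\Lambda_0\subset O_0$. We obtain a shrinking and a polynomial $G$ with $\Re G>0$ on $W_0'$ and $|G-p_0|<1$ on $T_1$. The polynomially convex set $Z_j'=T_j\cap\{\Re G\ge0\}$ contains $W_0'\sm W_j'$.

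Let $z\in Z_j'$. If $z\in T_1$, then $\Re p_0(z)>-1$, so $z\in E_0\sm O_1\subset N_0$. Otherwise let $i$ be the largest index with $z\in O_i$. Then $1\le i<j$ and $z\in E_i\sm O_{i+1}\subset N_i$. Thus $Z_j'\subset N^j$, and we take for $Z_j$ a small polynomially convex neighbourhood of $Z_j'$ in $B$.
\end{proof}

By a \emph{gauge} we mean a continuous, strictly increasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$. The \emph{$\varphi$-content} of a set is the infimum of $\sum\varphi(\diam A_i)$ over its countable coverings $\{A_i\}$. A set is \emph{$\varphi$-null} if its content is zero, which is the same as having zero Hausdorff $\varphi$-measure.

\begin{lemma}\label{l:thin}
Let $\varphi$ be a gauge with $\liminf_{r\to0}\varphi(r)/r^3=0$, and let $\eps>0$. There is a shrinking such that $W_0'$ has $\varphi$-content less than $\eps$.
\end{lemma}

\begin{proof}
For $0<\eta<1/2$ let $\Sigma_0$ and $\Sigma$ be the open $\eta$-neighbourhoods in $\C$ of the ray $p_0(0)+[0,\infty)$ and of the set $\partial U\cup[1,\infty)$. Put $V_0=\{p_0\in\Sigma_0\}$ and $V_l=\{q_l\in\Sigma\}$ for $l\ge1$. These sets are concave by (C3), $V_l\subset E_{j(l)}$, and \eqref{e:star} is obvious. So \eqref{e:new} is a shrinking.

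For small $\eta$ all the $V_l$ lie in any given neighbourhood of the compact set
\[
A=\Big\{\Im\big(p_0-p_0(0)\big)\prod_{l=1}^s(|q_l|^2-1)\Im q_l=0\Big\}.
\]
This set lies in a proper real algebraic subset of $\mathbb R^4$, so it is covered by countably many compact pieces of smooth manifolds of dimension at most $3$. For every small $r$, each piece is covered by $O(r^{-3})$ sets of diameter $r$. Hence $A$ is $\varphi$-null, and it has a neighbourhood of content less than $\eps$.
\end{proof}

The last lemma is an instance of Grauert's method of bumps.

\begin{lemma}\label{l:fine}
For every $\delta>0$ there is a shrinking which becomes a flag with all layers of diameter less than $\delta$ after finitely many sets are inserted between its terms.
\end{lemma}

\begin{proof}
Let $\Delta\subset O_0\sm W_1$ be a closed ball about $0$ of diameter less than $\delta$. We have $\Re p_0>0$ on $\Delta$ and $\Re p_0<-1$ on $B\sm W_0$. By Kallin's lemma \cite[\S1.6]{St}, the union of these two polynomially convex sets is polynomially convex, that is, $W_0\sm\Delta$ is concave. Insert this set between $W_0$ and $W_1$. Cover the new layer $\Delta$ by an open subset of $N_0$ of diameter less than $\delta$, and the next layer by $N_0$. It is enough to prove the lemma for this longer flag. So we may assume from the start that $\diam N_0<\delta$.

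For $1\le j\le m$ consider the strictly psh function
\[
\rho_j=\sum_{q\in Q_j}|q|^{2d}+\tfrac14|z|^2-\tfrac12 .
\]
For large $d$ the concave set $U_j=\{\rho_j>0\}$ satisfies $O_j\subset U_j\subset E_j$. Let $U_0=O_0$ and $W_j'=U_j\cup\dots\cup U_m$. By \eqref{e:EO} this is a shrinking, and its first layer has diameter less than $\delta$.

Fix $j$ with $1\le j<m$. Take smooth functions $\chi_1,\dots,\chi_c\ge0$ on $\C^2$, with supports of diameter less than $\delta$, whose sum is $1$ on $B$. For small $\eta>0$ all the functions
\[
\rho_j-a\eta-\eta(\chi_1+\dots+\chi_b),\qquad a=0,1,2,\dots,\quad 0\le b<c,
\]
are psh on $\C^2$. Order them lexicographically in $(a,b)$, and call them $\sigma_0=\rho_j,\sigma_1,\dots$. On $B$ this sequence decreases and is eventually negative, and two consecutive terms differ only on a set of diameter less than $\delta$. So finitely many of the concave sets $\{\sigma_i>0\}\cup W_{j+1}'$ lead from $W_j'$ to $W_{j+1}'$ with layers of diameter less than $\delta$.
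\end{proof}

\section{A hull without uniqueness}

\begin{theorem}\label{t:main}
Let $\varphi$ be a gauge with $\liminf_{r\to0}\varphi(r)/r^3=0$. There is a compact set $K$ in the unit sphere of $\C^2$ whose hull $X=\hat K$ contains $0$, is $\varphi$-null, and is a Hausdorff limit of intersections of algebraic curves with $B$, and which has the following property. For every $\delta>0$ there are polynomially convex sets $\emptyset=X_0\subset X_1\subset\dots\subset X_m=X$ such that, for $1\le j\le m$:
\begin{enumerate}
\item $\diam(X_j\sm X_{j-1})<\delta$, and $X_j$ is a neighbourhood of $0$ in $X$;
\item every function in $\PP(X_j)$ of norm less than $1$ extends to a function in $\PP(X)$ of norm less than $1$;
\item for every $y\in X\sm X_j$ there is $h\in\PP(X)$ with $h=0$ on $X_j$ and $h(y)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the pairs $(t,p)$, where $t\in(0,1]$ is rational and $p$ is a polynomial with coefficients in $\mathbb Q+i\mathbb Q$. Let $(t_\nu,p_\nu)$, $\nu\ge1$, be a sequence in which each pair occurs infinitely often.

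We construct finite sets of rationals $\{0,1\}=I_0\subset I_1\subset\dots\subset[0,1]$, flags $(W_t^\nu)_{t\in I_\nu}$, and polynomially convex compact sets $Z_t^\nu\subset B$, $t\in I_\nu$. The flags are now indexed by $I_\nu$ in increasing order, so their last term is $W_1^\nu=\emptyset$. We always put $Z_0^\nu=\emptyset$, and we start with $W_0^0=Z_1^0=B$. At each step $\nu\ge1$ we also choose open sets $\Delta_s^\nu$, $s\in I_\nu\sm\{1\}$, of diameter less than $1/\nu$. We require (a) below for $\nu\ge0$ and (b)--(e) for $\nu\ge1$.
\begin{enumerate}
\item[(a)] $W_0^\nu\sm W_t^\nu\subset\Int Z_t^\nu$ for $t\in I_\nu$.
\item[(b)] $W_t^\nu\subset W_t^{\nu-1}$ and $Z_s^\nu\subset Z_t^{\nu-1}\cap W_0^{\nu-1}$ for $s\le t$ in $I_{\nu-1}$.
\item[(c)] If $1\le\kappa\le\nu$ and $s<t$ are consecutive in $I_\kappa$, then $W_s^\nu\sm W_t^\nu\subset\Delta_s^\kappa$. If moreover $\kappa<\nu$, then $Z_t^\nu\subset Z_s^{\nu-1}\cup\Delta_s^\kappa$.
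\item[(d)] The $\varphi$-content of $W_0^\nu$ is less than $1/\nu$.
\item[(e)] If $t_\nu\in I_{\nu-1}$ and $\Re p_\nu>0$ on $Z_{t_\nu}^{\nu-1}$, then there is a polynomial $G_\nu$ with $\Re G_\nu>0$ on $W_0^\nu$ and $|G_\nu-p_\nu|<1/\nu$ on $Z_{t_\nu}^\nu$.
\end{enumerate}

Suppose that step $\nu-1$ is done. For $r\in I_{\nu-1}\sm\{1\}$ let $N_r$ be the intersection of the following open sets: the set $W_0^{\nu-1}$; the sets $\Int Z_t^{\nu-1}$ with $t>r$; and, for each $1\le\kappa<\nu$, the set $\Delta_s^\kappa$, where $s$ is the largest element of $I_\kappa$ not exceeding $r$. By (a) and (c), the $N_r$ form a cover of the flag $(W_t^{\nu-1})$. We make four changes, each applied to the flag and cover left by the previous one.

First, if the hypothesis of (e) holds, then $\Re p_\nu>0$ on $N_r$ for $r<t_\nu$. In this case we apply Lemma \ref{l:ext} with $\eps=1/\nu$ to get $G_\nu$, and replace $N_r$ by $N_r\cap\{|G_\nu-p_\nu|<1/\nu\}$ for $r<t_\nu$.

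Second, we apply Lemma \ref{l:thin} with $\eps=1/\nu$.

Third, we apply Lemma \ref{l:fine} with $\delta=1/\nu$, and label the inserted sets by rationals so as to preserve the order. This defines $I_\nu$. Let $\Delta_r^\nu$ be an open set of diameter less than $1/\nu$ containing the layer which begins at $r\in I_\nu\sm\{1\}$. We cover this layer by $N_r^*=\Delta_r^\nu\cap N_{r'}$, where $r'$ is the largest element of $I_{\nu-1}$ not exceeding $r$.

Fourth, we apply Lemma \ref{l:conv}. This gives the flag $(W_t^\nu)$ and sets $Z_t^\nu$ which satisfy (a) and
\[
W_s^\nu\sm W_t^\nu\subset\bigcup_{s\le r<t}N_r^*,\qquad Z_t^\nu\subset\bigcup_{r<t}N_r^* .
\]
No term of the flag was enlarged in any of the four changes. Together with these inclusions and the definition of the covers, this gives (b)--(e). The induction is complete.

By (a) and (b) we have $W_0^\nu\subset Z_1^\nu\subset W_0^{\nu-1}$. Hence
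\[
X:=\bigcap_\nu Z_1^\nu=\bigcap_\nu W_0^\nu
\]
is compact and polynomially convex and contains $0$. It is $\varphi$-null by (d). Let $S$ be the unit sphere and $K=X\cap S$. For $x\in X$ take a polynomial $q$ as in (C1) for $x$ and $W_0^\nu$. The part of the curve $q=q(x)$ in $B$ lies in $W_0^\nu\subset Z_1^\nu$. By the maximum principle on this curve, $x$ belongs to the hull of $Z_1^\nu\cap S$. Letting $\nu\to\infty$ we get $x\in\hat K$. Thus $X=\hat K$. The unions of these curves over a finite $1/\nu$-net of points $x\in X$, intersected with $B$, converge to $X$ in the Hausdorff metric.

For $t\in I_\kappa$ put $X(t)=\bigcap_{\nu\ge\kappa}Z_t^\nu$. By (b), these polynomially convex sets do not depend on $\kappa$ and increase with $t$, and $X(0)=\emptyset$, $X(1)=X$. Fix $\kappa>1/\delta$, and let $X_0,\dots,X_m$ be the sets $X(t)$, $t\in I_\kappa$, in order. If $s<t$ are consecutive in $I_\kappa$, then $X(t)\sm X(s)\subset\Delta_s^\kappa$ by (c). Also
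\[
X\sm W_t^\kappa\subset W_0^\nu\sm W_t^\nu\subset Z_t^\nu\qquad(\nu\ge\kappa),
\]
so $X\sm W_t^\kappa\subset X(t)$. Since $0\notin\ovr{W_t^\kappa}$ for $t>0$, this proves (1).

Now fix $t\in I_\kappa$, $t>0$, and let $f\in\PP(X(t))$ have norm less than $1$. The function $(1+f)/(1-f)$ belongs to $\PP(X(t))$ and has positive real part. Approximate it on $X(t)$ by a polynomial $p$ with coefficients in $\mathbb Q+i\mathbb Q$ and with $\Re p>0$ on $X(t)$. There are arbitrarily large $\nu$ such that $(t_\nu,p_\nu)=(t,p)$ and $\Re p>0$ on $Z_t^{\nu-1}$. For these $\nu$, property (e) gives $\Re G_\nu>0$ on $X$. By Runge's theorem the function
\[
g=\frac{G_\nu-1}{G_\nu+1}
\]
belongs to $\PP(X)$, and its norm is less than $1$. By the choice of $p$ and $\nu$ we can make $g$ as close to $f$ on $X(t)$ as we wish.

Choose positive numbers $c_0>\|f\|$, $c_1,c_2,\dots$ with sum less than $1$. Applying this approximation, after scaling, to the successive remainders, we get $g_i\in\PP(X)$ with $\|g_i\|<c_i$ and $|f-g_0-\dots-g_i|<c_{i+1}$ on $X(t)$. The sum $\sum g_i$ is the extension required in (2).

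Finally, let $y\in X\sm X_j$. Since $X_j$ is polynomially convex, there is a polynomial $f$ with $|f|<1$ on $X_j$ and $|f(y)|>1$. Let $g$ be the extension of $f|_{X_j}$ given by (2). Then $h=f-g$ satisfies (3).
\end{proof}

In the next two corollaries $X=\hat K$ is the hull of Theorem \ref{t:main}.

\begin{corollary}\label{c:no}
For every set $Y\subset X$ with more than one point there is a function $h\in\PP(X)$ which vanishes on a non-empty relatively open subset of $Y$ but not on all of $Y$. In particular, if $L$ is a non-trivial leaf with $\cl L\subset X$, then neither $\PP(\cl L)$ nor $\HH(\cl L)$ is analytic.
\end{corollary}

\begin{proof}
Take the sets $X_j$ for some $\delta<\diam Y$, and let $j$ be the least index with $Y\subset X_j$. Since $\diam X_1<\delta$, we have $j\ge2$. Choose $y\in Y\sm X_{j-1}$ and $h\in\PP(X)$ with $h=0$ on $X_{j-1}$ and $h(y)\ne0$. The points of $Y$ where $h\ne0$ lie in $X_j\sm X_{j-1}$. So they form a set of diameter less than $\delta$, which is not dense in $Y$.
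\end{proof}

For a leaf $L=\{f_j\}$, a point $z\in\cl L$ and an open set $V$, the harmonic measure $\omega(z,V,L)$ is the upper limit of $\omega(\zeta,f_j^{-1}(V),U)$ as $j\to\infty$ and $f_j(\zeta)\to z$. The \emph{midrib} of $L$ is the closure of the set of $z\in\cl L$ for which this number is positive for all neighbourhoods $V$ of $z_L$ \cite[\S\S3, 4]{P}. It always contains $z_L$.

\begin{corollary}\label{c:mid}
Every leaf $L$ with $z_L=0$ and $\cl L\subset X$ has midrib $\{0\}$. In particular, there is a perfect leaf in $\C^2$ with center $0$ and support in the unit sphere whose midrib is a single point.
\end{corollary}

\begin{proof}
Let $z\in\cl L$, $z\ne0$, and apply Theorem \ref{t:main} with $\delta<|z|$. Then $z\notin X_1$. So there are an open ball $V$ about $0$, a number $c>0$ and $h\in\PP(X)$ such that $|h|<1$ on $X$, $h=0$ on $X\cap\ovr V$ and $|h(z)|>c$. For $0<\eps<1$ take a polynomial $g$ with $|g|<1$ on $X$, $|g|<\eps$ on $X\cap\ovr V$ and $|g(z)|>c$. For large $j$ we have $|g\circ f_j|<1$ on $U$ and $|g\circ f_j|<\eps$ on $f_j^{-1}(V)$. Hence
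\[
\omega(\zeta,f_j^{-1}(V),U)\le\frac{\log|g(f_j(\zeta))|}{\log\eps},
\]
and $\omega(z,V,L)\le\log c/\log\eps$. Letting $\eps\to0$ we get $\omega(z,V,L)=0$. This proves the first claim.

By \cite[Theorem 5.2]{P}, every point of $\hat K\sm K$ is the center of a perfect leaf with support in $K$ and cluster in $\hat K$. This gives the second claim.
\end{proof}

Putting the positive and the negative results together, we obtain the exact metric condition.

\begin{corollary}\label{c:sharp}
For a gauge $\varphi$ and $n\ge2$ the following are equivalent:
\begin{enumerate}
\item $\liminf_{r\to0}\varphi(r)/r^3>0$;
\item whenever $K\subset\C^n$ is compact and $\hat K\sm K$ is non-empty and $\varphi$-null, $\hat K$ contains the cluster of an analytic leaf;
\item whenever $L$ is a perfect leaf in $\C^n$ and $\cl L\sm\supp L$ is non-empty and $\varphi$-null, $\cl L$ contains the cluster of an analytic leaf.
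\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then $\varphi$-null sets have zero three-dimensional measure, and Corollary \ref{c:pos}(2) gives (2) and (3). If (1) fails, place the hull of Theorem \ref{t:main} and the perfect leaf of Corollary \ref{c:mid} in $\C^2\times\{0\}\subset\C^n$. By Corollary \ref{c:no} they violate (2) and (3).
\end{proof}

\end{document}
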